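\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dE}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{defi}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[Horizontal mean curvature flow: a direct approach]{Horizontal mean curvature flow and stochastic control: a direct approach.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Dirr, Dragoni and von Renesse that the value function of a control problem with essential supremum cost is a viscosity solution of the level set equation for horizontal mean curvature flow. Each viscosity inequality comes from one application of It\^o's formula. The value function is never approximated, and characteristic points need no separate argument.
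\end{abstract}
\maketitle

\section{Introduction.}

A hypersurface of Euclidean space moves by mean curvature when its points travel along the normal with speed given by the curvature. Smoothness may be lost in finite time. The level set method of Chen, Giga and Goto \cite{CGG} and of Evans and Spruck \cite{ES} continues the motion past that time, by viewing the hypersurface as a level set of a viscosity solution of a degenerate parabolic equation.

In a sub-Riemannian geometry one differentiates only along given vector fields $X_1,\dots,X_m$ on $\R^n$, and the corresponding motion is called horizontal mean curvature flow. Its level set equation is singular wherever the horizontal gradient vanishes. This happens even on smooth hypersurfaces, at the characteristic points. For analytic approaches we refer to Capogna and Citti \cite{CC} and to Ferrari, Liu and Manfredi \cite{FLM}.

Buckdahn, Cardaliaguet and Quincampoix \cite{BCQ} and Soner and Touzi \cite{ST1,ST2} represented the Euclidean flow by a stochastic control problem. The controller removes one direction from a Brownian motion and tries to minimize the essential supremum of a terminal cost $g$. Dirr, Dragoni and von Renesse \cite[Theorem 5.1]{DDR} proved that, for the horizontal version of this problem, the value function $V$ is a bounded lower semicontinuous viscosity solution of the horizontal level set equation.

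Their proof follows \cite{BCQ} and replaces the essential supremum by an $L^p$ norm. It takes from control theory the continuity of the new value functions $V_p$, their Bellman equations, and the compactness argument which gives $V_p\to V$. It then passes to the limit in the equations. This step involves half-relaxed limits, the differentiability of the largest eigenvalue, and separate computations at characteristic and non-characteristic points. The later papers \cite{DDG,Gr} work with the same approximation.

Here we work with $V$ itself. Let $\varphi$ be a test function and $p$ its horizontal gradient.

For the supersolution inequality, we note that $\varphi$ stays below its initial value along an optimal path. So does $e^{\varphi/\rho}$, and It\^o's formula for this function, with $\rho$ small, gives the inequality.

For the subsolution inequality, one would like to diffuse exactly along the level sets of $\varphi$. Direct proofs for stochastic target problems \cite{ST1,BET} do this under a continuity assumption on the tangential controls, but the tangential projection is discontinuous at characteristic points. We use instead the covariance
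\[
I-\frac{p\otimes p+(\eps/m)I}{|p|^2+\eps}.
\]
It is admissible and continuous everywhere, and the martingale part of $\varphi$ along the resulting path has variance $O(\eps)$. An error of small probability would seem fatal for an essential supremum. It is removed by the same compactness lemma which shows that $V$ is lower semicontinuous.

No result from control theory or from the theory of viscosity solutions is quoted: the little dynamic programming that we need is proved in full. The argument also shows that the H\"ormander condition, the Lipschitz condition on the drift and the H\"older continuity of $g$, all assumed in \cite{DDR}, can be dropped.

Several ingredients have earlier sources. Compactness, conditioning and concatenation of laws go back to Stroock and Varadhan \cite{SV} and, in control theory, to El Karoui, Nguyen and Jeanblanc-Picqu\'e \cite{EK}. The closest work is that of Larsson and Ruf \cite{LR}, who apply these tools directly to an essential infimum of exit times of Euclidean martingales. Our Section \ref{s:control} follows their scheme in a reduced form. The exponential plays the role of the $p$-th power in \cite{BCQ}. The matrix above is the regularized coefficient matrix of \cite{ES}, corrected so that its trace is $m-1$, and almost tangential controls occur in the relaxed operators of \cite{BET}. What we add is the use of this matrix as a feedback, combined with compactness, and the short proof that results.

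The paper is arranged as follows.

In Section \ref{s:geometry} we recall the level set equation and reduce its viscosity inequalities to a statement about linear operators.

In Section \ref{s:control} we set up the control problem and establish the properties of its value function.

In Section \ref{s:existence} we state and prove the existence theorem.

In the Appendix, which is not needed for the theorem, we show that continuous terminal data are attained continuously.

\section{The level set equation in sub-Riemannian geometries.}\label{s:geometry}

\subsection{Horizontal operators.}
Throughout the paper, $X_1,\dots,X_m$ are smooth vector fields on $\R^n$, and the $m\times n$ matrix $\sigma=[X_1,\dots,X_m]^T$ is globally Lipschitz. The horizontal gradient and the symmetrized horizontal Hessian are
\[
\cX f=(X_1f,\dots,X_mf)^T,\qquad (\cX^2f)^*_{ij}=\tfrac12(X_iX_jf+X_jX_if).
\]
We put $\Delta_0f=\tr(\cX^2f)^*$ and, where $\cX f\ne0$,
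\[
\Delta_{0,\infty}f=|\cX f|^{-2}\langle(\cX^2f)^*\cX f,\cX f\rangle .
\]
Let $S_m$ be the space of symmetric $m\times m$ matrices, and set
\[
K=\{a\in S_m:\ I-a\ge0,\ \tr(I-a)=1\},\qquad L^af=\tr\big(a(\cX^2f)^*\big).
\]
The set $K$ is compact and convex, and its elements satisfy $0\le a\le I$.

\subsection{Generalized evolution.}
Fix $T>0$. With time reversed, the level set equation is
\begin{equation}\label{pde}
-v_t=\Delta_0v-\Delta_{0,\infty}v\qquad\text{in }[0,T)\times\R^n .
\end{equation}
If $v$ is a solution, the sets $\{v(T-t,\cdot)=0\}$ form a generalized evolution by horizontal mean curvature flow.

We write $z=(t,x)$. A test function is a function $\varphi\in C^{1,2}(\R\times\R^n)$. Where $\cX\varphi\ne0$, put $\Lambda^+\varphi=\Lambda^-\varphi=\Delta_{0,\infty}\varphi$. Where $\cX\varphi=0$, let $\Lambda^+\varphi$ and $\Lambda^-\varphi$ be the largest and the smallest eigenvalue of $(\cX^2\varphi)^*$. The following notion is the one used in \cite[Definitions 3.2 and 5.1]{DDR}.

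\begin{defi}\label{d:visc}
Let $v$ be bounded on $[0,T]\times\R^n$, with lower and upper semicontinuous envelopes $v_*$ and $v^*$. It is a viscosity solution of \eqref{pde} if, for every test function $\varphi$ and every $z_0\in[0,T)\times\R^n$,
\begin{enumerate}
\item $-\varphi_t-\Delta_0\varphi+\Lambda^+\varphi\ge0$ at $z_0$, whenever $v_*-\varphi$ has a local minimum there;
\item $-\varphi_t-\Delta_0\varphi+\Lambda^-\varphi\le0$ at $z_0$, whenever $v^*-\varphi$ has a local maximum there.
\end{enumerate}
\end{defi}

To a test function $\varphi$ we attach two continuous functions of $z$ and $a\in K$:
\begin{equation}\label{hq}
h(z,a)=\varphi_t(z)+L^a\varphi(z),\qquad q(z,a)=\langle a\cX\varphi(z),\cX\varphi(z)\rangle\ge0 .
\end{equation}

\begin{lemma}\label{l:algebra}
Suppose that $a\in K$ and $q(z_0,a)=0$. If $h(z_0,a)\le0$, the inequality in (1) holds. If $h(z_0,a)\ge0$, the inequality in (2) holds.
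\end{lemma}

\begin{proof}
Let $b=I-a$, $p=\cX\varphi(z_0)$ and $S=(\cX^2\varphi)^*(z_0)$. Then $-\varphi_t-\Delta_0\varphi+\tr(bS)=-h$ at $z_0$, so it suffices to show that $\Lambda^-\varphi\le\tr(bS)\le\Lambda^+\varphi$. Since $b\ge0$ and $\tr b=1$, the number $\tr(bS)$ lies between the extreme eigenvalues of $S$. If $p\ne0$, then $\langle bp,p\rangle=|p|^2$ forces $b=p\otimes p/|p|^2$, and $\tr(bS)=\Delta_{0,\infty}\varphi$.
\end{proof}

\section{Controlled horizontal diffusions.}\label{s:control}

\subsection{The control problem.}
As in \cite{DDR}, we use the weak formulation. An \emph{admissible system} consists of a filtered probability space, an $m$-dimensional Brownian motion $B$, a predictable $S_m$-valued process $\nu\ge0$ with $a_s:=\nu_s^2\in K$, and a solution $\xi$ of the Stratonovich equation $d\xi=\sqrt2\,\sigma^T(\xi)\circ dB^\nu$, where $dB^\nu=\nu\,dB$. In It\^o form,
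\begin{equation}\label{sde}
d\xi_s=\sqrt2\,\sigma^T(\xi_s)\nu_s\,dB_s+\mu(\xi_s,a_s)\,ds,\qquad
\mu(x,a)=\sum_{i,j=1}^m a_{ij}\nabla_{X_i}X_j(x).
\end{equation}
The initial point $\xi_0$ may be random. Since $\sigma$ is smooth and Lipschitz, the coefficients are locally Lipschitz and of linear growth in $x$, uniformly in the control. Hence solutions exist for all $s\ge0$, and the usual moment estimate \cite[Problem 5.3.15]{KS} gives, for all admissible systems with $|\xi_0|\le R$,
\begin{equation}\label{moment}
\dE|\xi_s-\xi_r|^4\le C_R|s-r|^2,\qquad 0\le r,s\le R .
\end{equation}

Let $g:\R^n\to\R$ be bounded and lower semicontinuous. The dynamics are autonomous, so we start the clock at $0$ and write the value function of \cite{DDR} as
\begin{equation}\label{value}
V(t,x)=\inf\big\{\esssup g(\xi_{T-t}):\ \text{admissible systems with }\xi_0=x\big\}.
\end{equation}
Clearly $|V|\le\sup|g|$ and $V(T,\cdot)=g$.

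Given a starting point $z=(t,x)$, we write $Z_s=(t+s,\xi_s)$. Let $\varphi$ be a test function, and let $\tau$ be a stopping time up to which $Z$ stays in a bounded set. It\^o's formula reads
\begin{equation}\label{ito}
\varphi(Z_\tau)=\varphi(z)+\int_0^\tau h(Z_s,a_s)\,ds+M_\tau,
\end{equation}
where $\dE M_\tau=0$ and $\dE M_\tau^2=2\,\dE\int_0^\tau q(Z_s,a_s)\,ds$.

We record an admissible system through the law of $(\xi,A)$, where $A_s=\int_0^sa_r\,dr$. Let $\Omega$ be the set of continuous paths $\omega=(\xi,A):[0,\infty)\to\R^n\times S_m$ with $A_0=0$ and $A_s-A_r\in(s-r)K$ for $r<s$. It is a Polish space under locally uniform convergence. Let $(\cF_s)$ be its coordinate filtration. Denote by $\cP$ the set of laws on $\Omega$ of admissible systems, and by $\cP_x$ the subset of those with $\xi_0=x$. For $f\in C_c^\infty(\R^n)$ put
\[
N^f_s=f(\xi_s)-f(\xi_0)-\int_0^s\tr\big((\cX^2f)^*(\xi_r)\,dA_r\big).
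\]
The paths $A$ are uniformly Lipschitz, so the Riemann sums of this integral converge uniformly on compact subsets of $\Omega$. Thus $N^f_s$ is a bounded continuous function on $\Omega$.

\begin{lemma}[Martingale problem]\label{l:mp}
A probability measure $P$ on $\Omega$ belongs to $\cP$ if and only if every $N^f$ is a $P$-martingale. In particular, $\cP$ is weakly closed.
\end{lemma}

\begin{proof}
Necessity is It\^o's formula. For sufficiency, let $a_s=\lim_k k(A_s-A_{(s-1/k)^+})$ when $s>0$ and the limit exists, and let $a_s$ be a fixed element of $K$ otherwise. Then $a$ is predictable and $K$-valued, and $A_s=\int_0^sa_r\,dr$. Put $\nu=\sqrt a$. Taking $f$ equal to $x_i$ and to $x_ix_j$ on large balls, we find that $Y_s=\xi_s-\xi_0-\int_0^s\mu(\xi_r,a_r)\,dr$ is a continuous local martingale with covariation $\int_0^s\Psi\Psi^T dr$, where $\Psi=\sqrt2\,\sigma^T(\xi)\nu$. Any such local martingale equals $\int\Psi\,dB$ for a Brownian motion $B$ on an extension of the probability space \cite[Theorem II.7.1$'$]{IW}. This is \eqref{sde}.

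The martingale property says that $\dE^P[F(N^f_s-N^f_r)]=0$ for all $r<s$ and all bounded continuous $\cF_r$-measurable $F$. These identities pass to weak limits.
\end{proof}

\subsection{Compactness and dynamic programming.}

\begin{lemma}[Compactness]\label{l:compact}
Let $t_k\to t$ in $[0,T]$, $c_k\to c$ and $\delta_k\to0$. Suppose that $P_k\in\cP$ satisfy
\[
P_k\big(|\xi_0-x|\le\delta_k\big)=1,\qquad P_k\big(g(\xi_{T-t_k})>c_k\big)\to0 .
\]
Then a subsequence converges weakly to some $P\in\cP_x$ under which $g(\xi_{T-t})\le c$ almost surely. In particular, $V(t,x)\le c$.
\end{lemma}

\begin{proof}
The sequence is tight, by \eqref{moment}, Kolmogorov's criterion and the Lipschitz bound on $A$. By Lemma \ref{l:mp}, a subsequential limit $P$ lies in $\cP_x$. The set of triples $(\omega,t',c')$ with $g(\xi_{T-t'}(\omega))>c'$ is open, and its measure under $P_k\otimes\delta_{(t_k,c_k)}$ tends to $0$. By the portmanteau theorem it is null for $P\otimes\delta_{(t,c)}$.
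\end{proof}

We call $P\in\cP_x$ \emph{optimal} for $z=(t,x)$ if $g(\xi_{T-t})\le V(z)$ holds $P$-almost surely.

\begin{lemma}[Optimal laws]\label{l:optimal}
The function $V$ is lower semicontinuous. There is a Borel map $z\mapsto\Pi_z$ such that $\Pi_z$ is optimal for $z$, for every $z\in[0,T]\times\R^n$.
\end{lemma}

\begin{proof}
Lemma \ref{l:compact}, applied to a minimizing sequence, gives an optimal law for each $z$. Applied to optimal laws for points $z_k\to z$ with $V(z_k)\to c$, it gives $V(z)\le c$.

It is enough to choose $\Pi_z$ for $z$ in a compact set $D$, and we use the classical selection argument of \cite{FM}. By Lemma \ref{l:compact}, the metrizable space
\[
\cR=\big\{(z,c,P):\ z=(t,x)\in D,\ |c|\le\sup|g|,\ P\in\cP_x,\ g(\xi_{T-t})\le c\ \ P\text{-a.s.}\big\}
\]
is compact. It is therefore the image of the Cantor set in $[0,1]$ under a continuous map $\gamma$. For $(z,c)$ in the projection of $\cR$, let $\theta(z,c)$ be the least $\theta$ such that the first two components of $\gamma(\theta)$ are $(z,c)$. This function has compact sublevel sets, so it is Borel. Take for $\Pi_z$ the last component of $\gamma(\theta(z,V(z)))$.
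\end{proof}

\begin{lemma}[Dynamic programming]\label{l:dpp}
Let $z=(t,x)\in[0,T]\times\R^n$.
\begin{enumerate}
\item[(a)] If $P$ is optimal for $z$ and $0\le s\le T-t$, then $V(Z_s)\le V(z)$ $P$-almost surely.
\item[(b)] Let $\tau\le T-t$ be an $(\cF_s)$-stopping time and $c\in\R$. If
\[
\inf_{P\in\cP_x}P\big(V(Z_\tau)>c\big)=0,
\]
then $V(z)\le c$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $y$ lie in the support of the law of $\xi_s$. Let $P_k$ be the law of $(\xi_{s+\cdot},A_{s+\cdot}-A_s)$ under $P$ conditioned on the event $\{|\xi_s-y|<1/k\}$. This event belongs to $\cF_s$, so $P_k\in\cP$ by Lemma \ref{l:mp}. Under $P_k$ we have $|\xi_0-y|<1/k$ and $g(\xi_{T-t-s})\le V(z)$. Lemma \ref{l:compact} gives $V(t+s,y)\le V(z)$.

(b) Given $P\in\cP_x$, draw $\omega$ from $P$ and then $\omega'$ from $\Pi_{Z_\tau(\omega)}$. Let $\tilde\omega$ be the path which follows $\omega$ up to time $\tau=\tau(\omega)$ and then continues with the increments of $\omega'$, and let $\tilde P$ be its law. Almost surely,
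\[
N^f_s(\tilde\omega)=N^f_{s\wedge\tau}(\omega)+N^f_{(s-\tau)^+}(\omega').
\]
Let $r<s$, and let $F$ be bounded and $\cF_r$-measurable. The increment of the first term over $[r,s]$ vanishes unless $\tau>r$, and in that case $F(\tilde\omega)=F(\omega)$. By optional stopping, its product with $F(\tilde\omega)$ has mean zero. The same holds for the second term, because for fixed $\omega$ the variable $F(\tilde\omega)$ is an $\cF_{(r-\tau)^+}$-measurable function of $\omega'$. Thus $\tilde P\in\cP_x$ by Lemma \ref{l:mp}.

By the optimality of $\Pi_{Z_\tau(\omega)}$, we have $g(\xi_{T-t}(\tilde\omega))\le V(Z_\tau(\omega))$ almost surely. Hence $\tilde P(g(\xi_{T-t})>c)\le P(V(Z_\tau)>c)$. The right-hand side can be made arbitrarily small, and Lemma \ref{l:compact} gives $V(z)\le c$.
\end{proof}

\section{Existence of the generalized evolution.}\label{s:existence}

\begin{teo}\label{t:main}
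Let $T>0$, let $\sigma=[X_1,\dots,X_m]^T$ be smooth and Lipschitz, and let $g:\R^n\to\R$ be bounded and lower semicontinuous. Then the value function \eqref{value} is a bounded lower semicontinuous viscosity solution of \eqref{pde}, and $V(T,\cdot)=g$.
\end{teo}

\begin{rem}[Hypotheses]
The assumptions of \cite[Theorem 5.1]{DDR} imply ours, so that theorem is a special case. The Heisenberg groups, the Gru\v{s}in plane and the roto-translation geometry are all covered.
\end{rem}

\begin{proof}[Proof of Theorem \ref{t:main}]
We already know that $V$ is bounded and lower semicontinuous, and that $V(T,\cdot)=g$. It remains to check the two conditions of Definition \ref{d:visc}. Fix $z_0=(t_0,x_0)$ with $t_0<T$ and a test function $\varphi$, and let $h$ and $q$ be given by \eqref{hq}. For $0<\rho<T-t_0$ put
\[
Q_\rho=\{z\in[0,T]\times\R^n:\ |z-z_0|<\rho\},\qquad \tau=\inf\{s\ge0:\ |Z_s-z_0|\ge\rho\}.
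\]
If $Z$ starts at $(t,x)\in Q_\rho$, then $0<\tau<T-t$ and $|Z_\tau-z_0|=\rho$.

\medskip
\noindent\emph{Supersolution.}
Suppose that $V-\varphi$ has a local minimum at $z_0$, which we may take to be $0$. Let $\rho$ be so small that $\varphi\le V$ in $Q_\rho$, and let $P$ be optimal for $z_0$. By Lemma \ref{l:dpp}(a), almost surely
\[
\varphi(Z_s)\le V(Z_s)\le V(z_0)=\varphi(z_0)\qquad\text{for all rational }s<\tau .
\]
By continuity, $\varphi(Z_\tau)\le\varphi(z_0)$. It\^o's formula for $e^{\varphi/\rho}$ now gives
\[
0\ge\dE\,e^{\varphi(Z_\tau)/\rho}-e^{\varphi(z_0)/\rho}
=\frac1\rho\,\dE\int_0^\tau e^{\varphi(Z_s)/\rho}\Big(h+\frac q\rho\Big)(Z_s,a_s)\,ds .
\]
So $h+q/\rho\le0$ at some point of $Q_\rho\times K$. At that point $h\le0$ and $q\le\rho|h|$. Letting $\rho\to0$ and using the compactness of $K$, we obtain $a\in K$ with $h(z_0,a)\le0$ and $q(z_0,a)=0$. Lemma \ref{l:algebra} gives (1).

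\medskip
\noindent\emph{Subsolution.}
Suppose that $V^*-\varphi$ has a local maximum at $z_0$, equal to $0$. Adding $|z-z_0|^4$ to $\varphi$, we may assume that $V\le\varphi-|z-z_0|^4$ near $z_0$. Suppose that the inequality in (2) fails. By Lemma \ref{l:algebra}, $h(z_0,a)<0$ for every $a\in K$ with $q(z_0,a)=0$. Since $K$ is compact, we can fix $\rho$ so small that
\begin{gather}
h(z,a)\le0\quad\text{whenever } z\in Q_\rho,\ a\in K,\ q(z,a)\le\rho,\label{neg}\\
V(z)\le\varphi(z)-\rho^4\quad\text{whenever } z\in[0,T]\times\R^n,\ |z-z_0|=\rho.\label{gap}
\end{gather}
For $0<\eps\le\rho$ define
\begin{equation}\label{feedback}
a_\eps(z)=I-\frac{p\otimes p+(\eps/m)I}{|p|^2+\eps},\qquad p=\cX\varphi(z).
\end{equation}
The subtracted matrix is nonnegative and has trace $1$, so $a_\eps$ is a continuous map into $K$. Moreover,
\begin{equation}\label{small}
q(z,a_\eps(z))=\Big(1-\frac1m\Big)\frac{\eps|p|^2}{|p|^2+\eps}\le\eps .
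\end{equation}

Fix $z=(t,x)\in Q_\rho$ and use the feedback $\nu_s=\sqrt{a_\eps(Z_s)}$ in \eqref{sde}. The resulting equation has continuous coefficients of linear growth, so it has a global weak solution starting from $x$, by Skorokhod's theorem \cite[Theorems IV.2.3 and IV.2.4]{IW}. This is an admissible system. By \eqref{ito}, \eqref{neg}, \eqref{gap} and \eqref{small},
\[
V(Z_\tau)\le\varphi(Z_\tau)-\rho^4\le\varphi(z)-\rho^4+M_\tau,\qquad \dE M_\tau^2\le2\eps T .
\]
By Chebyshev's inequality, the probability that $V(Z_\tau)>\varphi(z)-\rho^4/2$ is at most $8\eps T\rho^{-8}$. Since $\eps$ is arbitrarily small, Lemma \ref{l:dpp}(b) gives
\[
V(z)\le\varphi(z)-\rho^4/2 .
\]
This holds for every $z\in Q_\rho$, which contradicts $V^*(z_0)=\varphi(z_0)$. Hence (2) holds.
\end{proof}

The same feedback gives the behaviour of $V$ near the terminal time (compare \cite[Lemma 5.2]{DDR}).

\begin{prop}\label{p:terminal}
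If, in addition, $g$ is continuous, then $V^*(T,\cdot)=V(T,\cdot)=g$.
\end{prop}

The proof is in the Appendix. In particular, whenever a comparison principle holds for bounded semicontinuous sub- and supersolutions of \eqref{pde} with continuous datum $g$, we get $V^*\le V$. Then $V$ is the unique bounded continuous solution with that datum, as in \cite[Proposition 5.1]{DDR}.

\section{Appendix.}

\begin{proof}[Proof of Proposition \ref{p:terminal}]
Fix $x_0\in\R^n$ and $0<\rho\le1$, and take $\varphi(t,x)=|x-x_0|^2$. Let $C>0$ be an upper bound for $h$ on $\{|x-x_0|\le1\}\times K$. Consider any $(t,x)\in[0,T]\times\R^n$ with
\[
|x-x_0|^2+C(T-t)\le\rho^2/2 .
\]
Start from $(t,x)$ with the feedback \eqref{feedback}. Let $\tau$ be the minimum of $T-t$ and the first time at which $|\xi_s-x_0|=\rho$. By \eqref{ito} and \eqref{small},
\[
|\xi_\tau-x_0|^2\le\rho^2/2+M_\tau,\qquad \dE M_\tau^2\le2\eps T .
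\]
So, with probability tending to $1$ as $\eps\to0$, we have $\tau=T-t$ and $|\xi_{T-t}-x_0|<\rho$. Lemma \ref{l:compact} gives $V(t,x)\le\sup_{|y-x_0|\le\rho}g(y)$. The points $(t,x)$ considered form a neighbourhood of $(T,x_0)$ in $[0,T]\times\R^n$, so $V^*(T,x_0)$ obeys the same bound. Letting $\rho\to0$ gives $V^*(T,x_0)\le g(x_0)=V(T,x_0)$, and the reverse inequality is trivial.
\end{proof}

\end{document}
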